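\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{fact}[prop]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\pdim}{prdim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\tr}{tr}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dbl}{[\![}
\newcommand{\dbr}{]\!]}
\newcommand{\baG}{\bar{G}}
\newcommand{\FpG}{\F_p\dbl G\dbr}
\newcommand{\FpbG}{\F_p\dbl\baG\dbr}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\abel}{\mathrm{ab,el}}
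\newcommand{\EE}{\mathbf{E}}

\begin{document}

\title[Projective dimension and corestriction]{Projective dimension and corestriction\\ for pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Th.~Weigel showed that the projective dimension of a profinite $\FpG$-module, $G$ a pro-$p$ group, is detected by the injectivity of corestriction in homology (cf.\ Thm.~A). We derive this theorem in a few lines from the fact that corestriction commutes with connecting homomorphisms. Neither Mackey functors nor minimal resolutions are needed. We also give direct proofs of the applications to free pro-$p$ groups and to ends (cf.\ Cor.~B, Thm.~C, Thm.~D), correcting a hypothesis in one of them.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $G$ be a pro-$p$ group. If a profinite $\FpG$-module $M$ has projective dimension $\pdim(M)=d<\infty$, then corestriction embeds its top homology group $H_d(G,M)$ in $H_d(U,M)$ for every open subgroup $U$. The main theorem of Th.~Weigel's paper \cite{wei} is the converse, and the purpose of this note is to give a simpler proof of it (cf.\ \S\ref{ss:dim}).

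\begin{thmA}[Weigel]
Let $\caB$ be a family of open subgroups of a pro-$p$ group $G$ which is a neighbourhood basis of $1$. For a profinite left $\FpG$-module $M$ and an integer $d\geq0$ with $H_d(G,M)\neq0$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\pdim(M)=d$;
\item[(ii)] $\cores_{G,U}\colon H_d(G,M)\to H_d(U,M)$ is injective for every $U\in\caB$.
\end{itemize}
\end{thmA}

The only earlier proof known to us is the one in \cite[\S4.7]{wei}. It turns a minimal projective resolution of $M$ into a complex of cohomological Mackey functors, and proves Galois descent for the terms of this complex by a six-term sequence involving Tate cohomology. It then determines the socle of the module of $d$-cycles at each finite level, and deduces that the next differential is zero.

Our argument does not examine the terms of a resolution at all. An extension of a finite module by $\F_p$ splits over some $U\in\caB$, so (ii) forces its connecting homomorphism into $H_d(G,M)$ to vanish. It follows that $\Tor^G_{d+1}(-,M)$ preserves surjections. Applied to $\FpG\to\F_p$, this gives $H_{d+1}(G,M)=0$.

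There is a related result in Galois theory. Suppose that $G$ is the maximal pro-$p$ Galois group of a field containing a primitive $p$th root of unity. J.~Labute, N.~Lemire, J.~Min\'a\v c and J.~Swallow deduced from the Bloch--Kato conjecture that, for $M=\F_p$, the subgroups of index $p$ already suffice in (ii) (cf.\ \cite[Thm.~2]{llms}). Our argument can be read as a general form of one of their steps (cf.\ Rem.~\ref{rem:one}).

Write $G^{\abel}=G/\Phi(G)$ for the Frattini quotient and $\tr_{G,U}\colon G^{\abel}\to U^{\abel}$ for the transfer. Let $D_1(\F_p)=\varinjlim_U U^{\abel}$ be the limit over all open subgroups along the transfer maps. The case $M=\F_p$, $d=1$ of Theorem~A reads as follows (cf.\ \S\ref{ss:free}).

\begin{corB}[Weigel]
For $G$ and $\caB$ as in Theorem~A, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $G$ is free pro-$p$;
\item[(ii)] $\tr_{G,U}$ is injective for every $U\in\caB$;
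\item[(iii)] $G^{\abel}\to D_1(\F_p)$ is injective.
\end{itemize}
\end{corB}

The two further applications in \cite{wei} can also be obtained without Mackey functors. They are treated in Section~\ref{s:dir}, which plays no part in the proof of Theorem~A.

\begin{thmC}
Let $s$ be an element of a pro-$p$ group $G$ with non-zero image in $D_1(\F_p)$. Let $N$ be the closed normal subgroup generated by $s$, and put $\baG=G/N$. Then $N$ is free pro-$p$, and $N^{\abel}\simeq\FpbG$ as profinite left $\FpG$-modules. If $G$ is finitely generated, then the extension
\begin{equation}
\label{eq:ext}
1\longrightarrow N^{\abel}\longrightarrow G/\Phi(N)\longrightarrow\baG\longrightarrow1
\end{equation}
splits.
\end{thmC}

In \cite[Thm.~C]{wei} it is assumed in addition that some homomorphism $G\to\Z_p$ sends $s$ to $1$; one then speaks of an \emph{$\F_p$-direction}. The splitting is asserted there for countably based groups, but the proof uses finite generation through \cite[Prop.~2.8]{wei}. Example~\ref{ex:nonsplit} shows that a countable basis is in fact not enough.

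For an infinite, finitely generated pro-$p$ group, A.A.~Korenev's \emph{number of ends} is $\EE(G)=1+\dim D_1(\F_p)$, and for a finite group it is $0$ (cf.\ \cite{kor}). As Theorem~C requires no homomorphism onto $\Z_p$, the following is immediate from it (cf.\ \S\ref{ss:ends}).

\begin{thmD}[Weigel]
A finitely generated pro-$p$ group $G$ with $\EE(G)=\infty$ has an open normal subgroup $U$ with a proper closed normal subgroup $N$ such that $N$ is free pro-$p$, $N^{\abel}\simeq\F_p\dbl U/N\dbr$ as left $\F_p\dbl U/N\dbr$-modules, and $U/\Phi(N)\to U/N$ splits.
\end{thmD}

\section{Profinite modules}
\label{s:mod}

Throughout, $G$ is a pro-$p$ group, modules are profinite $\FpG$-modules, and all maps are continuous. This section contains only standard material.

\subsection{Homology}
\label{ss:hom}
For a right module $X$ and a left module $M$ with projective resolution $P_\bullet$, one puts
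\[
\Tor^G_k(X,M)=H_k(X\hotimes_G P_\bullet),\qquad H_k(G,M)=\Tor^G_k(\F_p,M).
\]
These are profinite $\F_p$-vector spaces. The functors $\Tor^G_k$ have long exact sequences in both variables and commute with inverse limits, and $\Tor^G_k(\FpG,M)=0$ for $k\geq1$. Inverse limits of profinite modules are exact. For these properties see \cite{bru} or \cite[Ch.~5 and \S6.1]{rz}.

The only simple module is $\F_p$. Hence every non-zero finite module contains a copy of $\F_p$, and every non-zero module $Q$ has non-zero coinvariants $Q_G$ (Nakayama's lemma). We recall the usual consequence, with its proof.

\begin{fact}[cf.\ \cite{bru}]
\label{fact:pd}
One has $\pdim(M)\leq d$ if, and only if, $H_{d+1}(G,M)=0$.
\end{fact}

\begin{proof}
Only ``if'' needs proof. Replacing $M$ by a $d$th syzygy, we may take $d=0$. Write $M_G\simeq\prod_I\F_p$, and let $P=\prod_I\FpG$. As $P$ is projective, $P\to M_G$ lifts to a map $P\to M$, which is bijective on coinvariants. By Nakayama's lemma it is onto. Its kernel $K$ satisfies $K_G\simeq H_1(G,M)=0$, so $K=0$.
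\end{proof}

\subsection{Corestriction}
\label{ss:cor}
If $U\subseteq G$ is an open subgroup, then $P_\bullet$ is also a projective resolution over $\F_p\dbl U\dbr$. The \emph{corestriction} $\cores_{G,U}\colon\Tor^G_k(X,M)\to\Tor^U_k(X,M)$ is induced by the chain map
\begin{equation}
\label{eq:cor}
X\hotimes_G P_\bullet\longrightarrow X\hotimes_U P_\bullet,\qquad
x\otimes q\longmapsto\sum_{rU\in G/U}xr\otimes r^{-1}q.
\end{equation}
This chain map is natural in $X$. Therefore corestriction commutes with the connecting homomorphisms of any short exact sequence of right modules.

For $X=\F_p$ the target of \eqref{eq:cor} is $\F_p[U\backslash G]\hotimes_G P_\bullet$, and \eqref{eq:cor} is induced by the injection $\F_p\to\F_p[U\backslash G]$ which sends $1$ to the sum of all cosets.

\section{The dimension theorem}
\label{s:dim}

\subsection{Connecting homomorphisms}
\label{ss:dim}
Since $H_d(G,M)\neq0$ implies $\pdim(M)\geq d$, Theorem~A is contained in the following statement.

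\begin{thm}
\label{thm:dim}
Let $\caB$ be a neighbourhood basis of $1\in G$ formed by open subgroups, let $M$ be a left module, and let $d\geq0$. Then $\pdim(M)\leq d$ if, and only if, $\cores_{G,U}\colon H_d(G,M)\to H_d(U,M)$ is injective for every $U\in\caB$.
\end{thm}

\begin{proof}
Put $T=\Tor^G_{d+1}(-,M)$. If $\pdim(M)\leq d$, then $T=0$. So $\Tor^G_d(-,M)$ preserves injections, and $\cores_{G,U}$ is injective by \S\ref{ss:cor}.

Conversely, assume that the corestrictions are injective. We claim that $T$ takes every surjection $X\to Y$ of finite right modules to a surjection. By induction on the order of the kernel, it suffices to treat an exact sequence
\[
0\longrightarrow\F_p\longrightarrow X\longrightarrow Y\longrightarrow0.
\]
Choose $U\in\caB$ acting trivially on $X$. The sequence splits over $U$, so the connecting homomorphism $\delta_U$ in the commutative square
\[
\xymatrix{
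\Tor^G_{d+1}(Y,M)\ar[r]^-{\delta_G}\ar[d]_{\cores_{G,U}}&H_d(G,M)\ar[d]^{\cores_{G,U}}\\
\Tor^U_{d+1}(Y,M)\ar[r]^-{\delta_U}&H_d(U,M)
}
\]
is zero. The right-hand arrow is injective, whence $\delta_G=0$. Thus $T(X)\to T(Y)$ is onto, as claimed.

In particular, $T(\F_p[G/V])\to T(\F_p)$ is onto for every open normal subgroup $V$. Passing to the inverse limit, $T(\FpG)=0$ maps onto $T(\F_p)=H_{d+1}(G,M)$. By Fact~\ref{fact:pd}, $\pdim(M)\leq d$.
\end{proof}

\begin{rem}
\label{rem:one}
The proof of the claim also works for a single open normal subgroup $U$ and modules over $G/U$. Applied to $\F_p[G/U]\to\F_p$, it shows that if $H_d(G,M)\to H_d(U,M)$ is injective, then $H_{d+1}(U,M)\to H_{d+1}(G,M)$ is surjective. For their Galois groups, with $M=\F_p$ and $|G:U|=p$, the authors of \cite{llms} obtain the dual implication from an exact sequence of V.~Voevodsky (cf.\ \cite[proof of Thm.~2]{llms}).
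\end{rem}

\subsection{Free pro-$p$ groups}
\label{ss:free}
Under the identification $H_1(U,\F_p)=U^{\abel}$, corestriction is the transfer (cf.\ \cite[\S I.5]{nsw} for the dual statement).

\begin{proof}[Proof of Corollary B]
The group $G$ is free precisely when $H^2(G,\F_p)$, or equivalently its dual $H_2(G,\F_p)$, vanishes (cf.\ \cite[\S I.4.2]{ser}). So Fact~\ref{fact:pd} and Theorem~\ref{thm:dim} give (i)$\Leftrightarrow$(ii). An element of $G^{\abel}$ vanishes in $D_1(\F_p)$ precisely when its transfer to some $U\in\caB$ vanishes. This gives (ii)$\Leftrightarrow$(iii).
\end{proof}

\section{Directions and ends}
\label{s:dir}

For an element $x$ of a closed subgroup $H$, we write $[x]_H$ for its class in $H^{\abel}$. A \emph{derivation} is a map $D$ from $G$ to a left module with $D(gh)=D(g)+gD(h)$.

\subsection{Elements with non-zero transfer}
\label{ss:dir}
The following use of Shapiro's lemma and of the locality of the group algebra occurs, in the limit over $U$, in K.~Wingberg's proof of \cite[Prop.~1.4(ii)]{win}.

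\begin{fact}
\label{fact:der}
Let $s\in G$, and let $U$ be an open normal subgroup. Then $\tr_{G,U}[s]_G\neq0$ if, and only if, there is a derivation $D\colon G\to\F_p[G/U]$ with $D(s)=1$.
\end{fact}

\begin{proof}
The dual of $\tr_{G,U}$ is the corestriction $H^1(U,\F_p)\to H^1(G,\F_p)$. Shapiro's lemma identifies it with the map $H^1(G,\F_p[G/U])\to\Hom(G,\F_p)$ induced by the augmentation $\varepsilon$ (cf.\ \cite[\S I.2.5]{ser}). Hence $\tr_{G,U}[s]_G\neq0$ precisely when $\varepsilon(D(s))\neq0$ for some derivation $D$. In that case $D(s)$ is a unit of the local ring $\F_p[G/U]$, and we replace $D$ by $g\mapsto D(g)D(s)^{-1}$.
\end{proof}

The first part of the next proof keeps the strategy of \cite[\S5.1]{wei}: injectivity is tested on fixed vectors, and the transfer in $N$ is compared with the transfer in $NU$.

\begin{proof}[Proof of Theorem C]
The conjugates of $s$ generate $N$ topologically, so
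\[
\psi\colon\FpbG\longrightarrow N^{\abel},\qquad\psi(a)=a[s]_N,
\]
is onto. For an open normal subgroup $U$ of $G$, put $V=NU$ and consider the $G$-linear map
\[
\phi_U\colon\F_p[G/V]\longrightarrow U^{\abel},\qquad\phi_U(b)=\tr_{V,U}(b[s]_V).
\]
The fixed vectors of $\F_p[G/V]$ are the multiples of $\nu=\sum_{g\in G/V}g$. As $s$ lies in the normal subgroup $V$, one has $\nu[s]_V=\tr_{G,V}[s]_G$, and so $\phi_U(\nu)=\tr_{G,U}[s]_G\neq0$. Thus $\ker(\phi_U)$ contains no copy of $\F_p$, and $\phi_U$ is injective.

Let $0\neq a\in\FpbG$. For all sufficiently small $U$, the image $\bar a$ of $a$ in $\F_p[G/V]$ is non-zero. Coset representatives of $N/(N\cap U)$ also represent $V/U$. Hence the natural map $(N\cap U)^{\abel}\to U^{\abel}$ sends $\tr_{N,N\cap U}(\psi(a))$ to $\phi_U(\bar a)\neq0$. By transitivity, $\psi(a)$ has non-zero transfer to every open subgroup of $N$. So $\psi$ is an isomorphism, and $N$ is free by Corollary~B.

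Now let $G$ be finitely generated. For each open normal subgroup $V\supseteq N$, the set of derivations $G\to\F_p[G/V]$ sending $s$ to $1$ is finite, and it is non-empty by Fact~\ref{fact:der}. The inverse limit of these sets provides a derivation $D\colon G\to\FpbG$ with $D(s)=1$. As $N$ acts trivially on $\FpbG$, the restriction $D|_N$ is a $G$-equivariant homomorphism, and therefore induces $\psi^{-1}$. The closed subgroup $H=D^{-1}(0)$ thus meets $N$ in $\Phi(N)$. Moreover $NH=G$, because $D|_N$ is onto and $D(ng)=D(n)+D(g)$ for $n\in N$. Hence $H/\Phi(N)$ splits \eqref{eq:ext}.
\end{proof}

\begin{example}
\label{ex:nonsplit}
The extension \eqref{eq:ext} need not split for an $\F_p$-direction of a countably based group. Consider the pro-$p$ group
\[
G=\langle\,s,z,x_1,x_2,\ldots\mid(x_nc)^{p^n}=1,\ n\geq1\,\rangle,\qquad c=szs^{-1}z^{-1},
\]
where the generators $x_n$ converge to $1$. Sending $s$ to $1$ and all other generators to $0$ defines a homomorphism $G\to\Z_p$.

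Let $U$ be an open normal subgroup, and put $E=\F_p[G/U]\rtimes G/U$. Choose $m$ such that $p^m\geq|E|$ and $x_n\in U$ for all $n\geq m$. Send $s$ to $(1,sU)$ and $z$ to $(0,zU)$, and let $\tilde c\in E$ be the resulting image of $c$. Send $x_n$ to $(0,x_ncU)\tilde c^{-1}$ for $n<m$, and to the identity for $n\geq m$. All relations are respected, so we obtain a homomorphism $G\to E$ lifting $G\to G/U$. Its first coordinate is a derivation sending $s$ to $1$. By Fact~\ref{fact:der}, $s$ defines an $\F_p$-direction.

In $\baG=\langle\,\bar z,\bar x_1,\bar x_2,\ldots\mid\bar x_n^{p^n}=1\,\rangle$ one has $\bar z\neq1$, and $\bar x_n$ has order $p^n$. Suppose that \eqref{eq:ext} splits, and use $\psi$ to identify $G/\Phi(N)$ with $\FpbG\rtimes\baG$. Then $c$ maps to $(1-\bar z,1)$. So $x_nc$ maps to an element $(a_n,\bar x_n)$ with $a_n\to1-\bar z$, and the $n$th relation gives
\begin{equation}
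\label{eq:norm}
(1+\bar x_n+\cdots+\bar x_n^{p^n-1})\,a_n=0.
\end{equation}
Fix an open normal subgroup $W$ of $\baG$ with $\bar z\notin W$, and let $n$ be so large that $\bar x_n\in W$. Choose an open normal subgroup $W'\subseteq W$ of $\baG$ meeting $\langle\bar x_n\rangle$ trivially. Read in $\F_p[\baG/W']$, equation \eqref{eq:norm} says that the coefficients of $a_n$ sum to zero on each right coset of $\langle\bar x_n\rangle$. The fibres of $\baG/W'\to\baG/W$ are unions of such cosets, so $a_n$ vanishes in $\F_p[\baG/W]$. Letting $n\to\infty$ gives $\bar z\in W$, a contradiction.
\end{example}

\subsection{Infinitely many ends}
\label{ss:ends}
By cofinality, $D_1(\F_p)$ is unchanged when $G$ is replaced by an open subgroup.

\begin{proof}[Proof of Theorem D]
Represent a non-zero element of $D_1(\F_p)$ by an element $s$ of an open normal subgroup $U$. As $U$ is finitely generated, Theorem~C applied to $U$ and $s$ gives every assertion except $N\neq U$. If $N=U$, then $U$ is free with $U^{\abel}\simeq\F_p$. Hence $U\simeq\Z_p$ and $\dim D_1(\F_p)\leq1$, contrary to $\EE(G)=\infty$.
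\end{proof}

\end{document}
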